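\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\MoM}{\mathrm{MoM}^{(\beta)}}
\title{\large\bf ON THE COMPLETE ASYMPTOTIC EXPANSION OF THE MOMENTS OF THE C$\beta$E PARTITION FUNCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand the $k$-th moment of the partition function of the $C\beta E_N$ field to all orders in $N$. The result holds for every $\beta>0$, every positive integer $k$ and every complex exponent $q$ with $\Re q>-1/(2k)$. It covers the subcritical, critical and supercritical regimes at once. Each partition of $k$ contributes one series, and away from resonances we compute the leading coefficients. We also find the second term of the supercritical asymptotics, which undergoes a phase transition of its own. The main tool is a Knizhnik--Zamolodchikov equation satisfied by the Szeg\H{o} recursion.
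\end{abstract}

\section{Introduction}

\subsection{The main results}

Fix $\beta>0$ and let $\T=\R/2\pi\Z$. Integrals over tori are taken against normalised Haar measure. The $C\beta E_N$ is the law on $\T^N$ with density proportional to $\prod_{j<l}|e^{i\theta_j}-e^{i\theta_l}|^\beta$. Its characteristic polynomial and the moments of its partition function, also called moments of moments, are
\[
\mathsf\Psi_N(t)=\prod_{j=1}^N\big(1-e^{i(\theta_j-t)}\big),\qquad
\MoM_N(k;q)=\E\Big[\Big(\int_\T|\mathsf\Psi_N(t)|^{2q}dt\Big)^k\Big].
\]
Throughout, $\mathbb N=\{1,2,\dots\}$, $\Z_+=\{0,1,\dots\}$ and
\[
\delta=\frac2\beta,\qquad g=\delta q^2 .
\]
Assiotis \cite{A} proved that $\MoM_N(k;q)$ is asymptotic to a positive multiple of $N^{gk^2-k+1}$ for $k,q\in\mathbb N$, provided that $\beta<4q^2$ when $k=2$ and $\beta\le2$ when $k\ge3$. Assiotis and Najnudel \cite{AN} extended this to all $k\in\mathbb N$ and $q>0$ in the supercritical regime $kg>1$. Here we determine the form of all the remaining terms, with no restriction on $\beta$.

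For a partition $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $k$, let $n_\lambda$ be the number of set partitions of $\{1,\dots,k\}$ with these block sizes, and put
\[
\sE(\lambda)=\sum_{i=1}^\ell\big(g\lambda_i^2-\lambda_i+1\big),\qquad
I_\lambda(z)=\int_{\T^\ell}\prod_{i<j}|e^{is_i}-e^{is_j}|^{-2z\lambda_i\lambda_j}\,ds .
\]
The integral converges for $\Re z\le0$ and is continued meromorphically in $z$. For instance $I_{(1^k)}(z)=\Gamma(1-kz)/\Gamma(1-z)^k$ by Dyson's formula. We call $q$ \emph{non-resonant} if $2ng\notin\Z$ for all integers $1\le n\le\binom k2$.

\begin{thm}\label{main}
Let $\beta>0$, $k\in\mathbb N$ and $q\in\mathbb C$ with $\Re q>-\frac1{2k}$.
\begin{itemize}
\item[(i)] There are polynomials $p_{\lambda,j}$ of degree at most $k-1$ such that
\begin{equation}\label{exp}
\MoM_N(k;q)\sim\sum_{\lambda\vdash k}\ \sum_{j\ge0}N^{\sE(\lambda)-j}\,p_{\lambda,j}(\log N).
\end{equation}
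That is, for every $A\in\R$, keeping the terms whose exponent has real part at least $A$ leaves an error $O(N^A)$.
\item[(ii)] If $q$ is non-resonant, no logarithms occur. In this case let $\cc(n;q)$ be the coefficient of $N^{gn^2-n+1}$ in the expansion of $\MoM_N(n;q)$. If no $\sE(\lambda)$ lies in $\sE+\mathbb N$, then the coefficient of $N^{\sE}$ in \eqref{exp} is
\begin{equation}\label{coef}
\sum_{\lambda:\ \sE(\lambda)=\sE}n_\lambda\,I_\lambda(g)\prod_i\cc(\lambda_i;q).
\end{equation}
\end{itemize}
\end{thm}

When $n=1$, or when $q>0$ and $ng>1$, we use $\cc(n;q)$ for the leading coefficient whether or not $q$ is resonant. The constant $\cc(1;q)$ is explicit, see \eqref{mN}. In the second case $\cc(n;q)$ is the positive constant identified in \cite{AN}. As an example, for $k=3$ and non-resonant $q$ there are three series, which begin with
\[
\cc(3;q)N^{9g-2},\qquad
3\,\cc(2;q)\cc(1;q)\frac{\Gamma(1-4g)}{\Gamma(1-2g)^2}N^{5g-1},\qquad
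\cc(1;q)^3\frac{\Gamma(1-3g)}{\Gamma(1-g)^3}N^{3g}.
\]

In the regime studied in \cite{A,AN} we can compute the second term, resonant or not.

\begin{thm}\label{second}
Let $\beta,q>0$, let $k\ge2$ be an integer, and suppose $kg>1$. There is $\eta>0$ such that:
\begin{itemize}
\item if $g<\frac1{k-1}$, then
\[
\MoM_N(k;q)=\cc(k;q)N^{gk^2-k+1}+\cc(1;q)^k\frac{\Gamma(1-kg)}{\Gamma(1-g)^k}N^{gk}+O(N^{gk-\eta});
\]
\item if $g>\frac1{k-1}$, then
\[
\MoM_N(k;q)=\cc(k;q)N^{gk^2-k+1}\Big(1+\frac{\mathfrak b}N+O(N^{-1-\eta})\Big),
\]
where $\mathfrak b=gk^2\big(\delta kq+\frac{\delta-1}2\big)-(k-1)\delta kq$.
\end{itemize}
\end{thm}

In the first case the second coefficient is negative. It is the Fyodorov--Bouchaud moment \cite{FB,Remy}, continued past the pole at which the corresponding moment of the multiplicative chaos becomes infinite. At the boundary $g=1/(k-1)$ we only obtain the relative error $O(N^{-1}\log^2N)$.

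Theorem \ref{main} follows from two statements about the joint moments
\[
F_N(t)=\E\prod_{j=1}^k|\mathsf\Psi_N(t_j)|^{2q},\qquad m_N=F_N(0),\qquad f_N=F_N/m_N,
\]
viewed as distributions on $\T^k$. The \emph{type} of $t\in\T^k$ is the set partition $\p$ of $\{1,\dots,k\}$ whose blocks index equal coordinates. We write $\p'\le\p$ if $\p'$ refines $\p$. If $\p$ has block sizes $\lambda$, we set $e(\p)=\sE(\lambda)-gk^2$. Let $\mathcal E=\bigcup_\p(e(\p)-\Z_+)$. Estimates for distributions are understood after pairing with a test function. By the uniform boundedness principle they are then uniform over bounded sets of test functions.

\begin{prop}\label{P1}
Under the assumptions of Theorem \ref{main} there are polynomials $u_e(L)$, $e\in\mathcal E$, with coefficients in $\mathcal D'(\T^k)$, such that
\[
f_N\sim\sum_{e\in\mathcal E}N^eu_e(\log N).
\]
Let $r(e,\p)\ge0$ be the greatest length $r$ of a chain $\p_1<\dots<\p_r\le\p$ with $e(\p_i)-e\in\Z_+$ for all $i$. Then $\partial_L^{r(e,\p)}u_e=0$ near every point of type $\p$.
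\end{prop}

For a set partition $\p$ with $\ell$ blocks $B$, define a distribution $\Delta_{\p,z}$ by
\[
\langle\Delta_{\p,z},\phi\rangle=\int_{\T^\ell}\phi(t(s))\prod_{\{B,B'\}}|e^{is_B}-e^{is_{B'}}|^{-2z|B||B'|}\,ds,
\]
where $t_j(s)=s_B$ for $j\in B$ and the product is over unordered pairs of distinct blocks. It extends meromorphically to $z\in\mathbb C$, as do the complex powers of any non-negative real analytic function \cite{At}.

\begin{prop}\label{P2}
Suppose that either
\begin{itemize}
\item[(a)] $q$ is non-resonant and no $e(\p)$ lies in $e+\mathbb N$, or
\item[(b)] $q>0$, $e=e(\p_0)$ for the partition $\p_0$ into singletons, and no other $\p$ has $e(\p)\in e+\Z_+$.
\end{itemize}
Then
\[
u_e=\frac1{\cc(1;kq)}\sum_{\p:\ e(\p)=e}\Big(\prod_{B\in\p}\cc(|B|;q)\Big)\Delta_{\p,g},
\]
and each $\Delta_{\p,z}$ in this sum is regular at $z=g$.
\end{prop}

Non-integer $k$ is not treated here. For $0<k<1$ an expansion of the form \eqref{exp} is false in general, see Remark \ref{nonint}.

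\subsection{Heuristics from log-correlated fields}

Above the scale $1/N$, the function $\log|\mathsf\Psi_N|$ resembles a Gaussian log-correlated field. Suppose that the $k$ points in $F_N$ form clusters of sizes $\lambda_1,\dots,\lambda_\ell$, each of diameter about $1/N$. The $i$-th cluster should act as one singularity of strength $\lambda_iq$. It contributes $N^{g\lambda_i^2}$, and its internal coordinates occupy a volume $N^{1-\lambda_i}$. This explains $\sE(\lambda)$, and the Gaussian interaction between clusters explains $I_\lambda$.

This picture does not exclude other exponents at lower order, and the integrals it produces usually diverge. Our proof follows a different route. We show that $f_{N-1}$ is obtained from $f_N$, to all orders, by a series of differential operators whose first non-trivial term is essentially a dilation. Solving this recursion near each diagonal produces the exponents.

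\subsection{Earlier work and methods}

The case $k=1$ is an explicit product of Gamma functions \cite{KS}. Fyodorov and Keating \cite{FK} predicted the leading order for general $k$.

For $\beta=2$, Claeys and Krasovsky \cite{CK} treated $k=2$, and Fahs \cite{Fahs} found the order of magnitude for all integers $k$. Keating and Wong \cite{KW} obtained the leading term at criticality, $kg=1$, for integer $k$. For $\beta=2$ and $k,q\in\mathbb N$, Bailey and Keating \cite{BK} showed that the moments are polynomials in $N$, see also \cite{AK}. These polynomials are symmetric about $N=-kq$ \cite{AEN}, which agrees with our value of $\mathfrak b$. To our knowledge, these are the only cases with $k\ge2$ in which all lower order terms were understood. In particular Theorem \ref{main} appears to be new even for $\beta=2$, $k=2$ and non-integer $q$.

For general $\beta$, the supercritical leading term is due to \cite{A,AN}, and \cite{AN} also covers a range of non-integer $k$. Convergence to multiplicative chaos, which governs the subcritical leading term, is due to Lambert and Najnudel \cite{LN}. The closest work beyond leading order is that of Chhaibi, M\'eliot, Najnudel and Nikeghbali \cite{CMNN}. They prove the critical leading term for real $k>1$. For integer $k$ they obtain $aN\log N+bN+o(N)$ at criticality and describe the critical window. Proposition \ref{P1} turns this $o(N)$ into a power saving and continues the expansion.

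We use two results from these papers, only to identify coefficients. Let $q_1,\dots,q_n>0$. The first is the bound \cite[Proposition 3.5]{AN}, uniform in $N$ and $t$:
\begin{equation}\label{ANb}
\E\prod_j|\mathsf\Psi_N(t_j)|^{2q_j}\le CN^{\delta\sum_jq_j^2}\prod_{j<l}\min\big(N,|e^{it_j}-e^{it_l}|^{-1}\big)^{2\delta q_jq_l}.
\end{equation}
The second is the Fisher--Hartwig formula of \cite{CMNN}, locally uniform over distinct points:
\begin{equation}\label{FH}
\E\prod_j|\mathsf\Psi_N(t_j)|^{2q_j}=(1+o(1))\prod_j\E|\mathsf\Psi_N(0)|^{2q_j}\prod_{j<l}|e^{it_j}-e^{it_l}|^{-2\delta q_jq_l}.
\end{equation}

We work with the random Szeg\H{o} recursion of Killip and Nenciu \cite{KN}. Lemma \ref{KZ} below is a trigonometric Knizhnik--Zamolodchikov equation, and its compatibility with a shift in $N$ is an instance of the phenomenon found by Tarasov and Varchenko \cite{TV}. We prove directly what we need. Related moment equations for the pair correlation of $\mathsf{Sine}_\beta$ are due to Qu and Valk\'o \cite{QV}. Lemma \ref{smooth} uses the integration by parts of Malliavin calculus, in finite dimensions.

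\section{A recursion for the joint moments at finite $N$}

From now on $k\ge2$, $Q=kq$, $\nu=N+\delta Q$ and $\mu=\nu-\frac12$. We abbreviate $t_j-t_l$ to $t_{jl}$, and similarly for other vectors. All estimates in this section are locally uniform in $q$.

Let $\alpha_0,\alpha_1,\dots$ be independent. Take $\alpha_0$ uniform on the unit circle, and for $n\ge1$ let $\alpha_n$ have density proportional to $(1-|\alpha|^2)^{n/\delta-1}$ on the unit disc. Define
\begin{equation}\label{sz}
P_1(t)=\alpha_0e^{it/2},\qquad P_{n+1}(t)=e^{it/2}\big(P_n(t)+\alpha_n\overline{P_n(t)}\big).
\end{equation}
This is the Szeg\H{o} recursion with the phases symmetrised. By \cite{KN}, in the form \cite[(2.2)]{CMN}, the functions $|2\Re P_N|$ and $|\mathsf\Psi_N|$ have the same law. The law of $P_N$ is unchanged on multiplying by a unimodular constant. Also
\begin{equation}\label{mN}
m_N=\prod_{n=0}^{N-1}\frac{\Gamma(1+n/\delta)\Gamma(1+2Q+n/\delta)}{\Gamma(1+Q+n/\delta)^2}
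=\cc(1;Q)N^{gk^2}\Big(1+\frac{gk^2(\delta Q+\frac{\delta-1}2)}N+\cdots\Big).
\end{equation}
For $n\ge1$ the $n$-th factor is $\E|1+\alpha_n|^{2Q}$. By Stirling's series, the bracket is a full expansion in $1/N$, and $\cc(1;Q)$ is holomorphic and non-zero.

For $t,\xi,\omega\in\R^k$ set
\[
\mathcal F_N(t,\xi)=\E\prod_j\big|2\Re\big(e^{i\xi_j/2}P_N(t_j)\big)\big|^{2q},\qquad
\mathcal G_N(t,\omega)=\frac{\mathcal F_N(t,\omega-t/2)}{m_N}.
\]
By H\"older's inequality, $|\mathcal F_N|$ is at most the value of $m_N$ at $\Re q$. Hence $|\mathcal G_N|\le CN^{A_0}$ for some $A_0$. The same bound at a nearby exponent gives uniform integrability, so $\mathcal F_N$ is continuous. Since $\Re(e^{-it/2}P_N)=\Re((1+\bar\alpha_{N-1})P_{N-1})$, rotation invariance gives
\begin{equation}\label{ends}
\mathcal G_N(t,t/2)=f_N(t),\qquad\mathcal G_N(t,-t/2)=f_{N-1}(t).
\end{equation}
So we can pass from $N$ to $N-1$ by moving $\omega$. The next lemma controls this motion. In it $\partial_j$ means $\partial/\partial\omega_j$.

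\begin{lem}\label{KZ}
Let $q>2$ and $\beta>2$. If the $t_j$ are distinct modulo $2\pi$, then
\[
\partial_{t_j}\mathcal G_N=\mu\,\partial_j\mathcal G_N+\delta\sum_{l\ne j}\frac{\Lambda_{jl}\mathcal G_N}{\sin(t_{jl}/2)},
\]
where $\Lambda_{jl}=\big(\cos\omega_{jl}-\cos\frac{t_{jl}}2\big)(\partial_j\partial_l+q^2)-q\sin\omega_{jl}\,(\partial_j-\partial_l)$.
\end{lem}

\begin{proof}
Consider $C^4$ functions $G$ on $\mathbb C^k$ that are even and homogeneous of degree $2q$ in each variable. Write $\langle G\rangle_N=\E\, G(P_N(t_1),\dots,P_N(t_k))$. The operators
\[
H_j=\tfrac12(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j}),\qquad X_j=z_j\partial_{\bar z_j},\qquad Y_j=\bar z_j\partial_{z_j}
\]
satisfy $[H_j,X_j]=X_j$, $[H_j,Y_j]=-Y_j$ and $[X_j,Y_j]=2H_j$. Let $H,X,Y$ be their sums over $j$. Put
\[
\Omega_{jl}=2H_jH_l+X_jY_l+Y_jX_l,\qquad\mathcal C=\sum_{j<l}\Omega_{jl},\qquad
S_j=[H_j,\mathcal C]=\sum_{l\ne j}(X_jY_l-Y_jX_l).
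\]
We claim that
\begin{equation}\label{KZ2}
-i\partial_{t_j}\langle G\rangle_N=\langle K_j(N)G\rangle_N,\qquad
K_j(N)=\nu H_j-\frac\delta2S_j+\frac\delta2\sum_{l\ne j}\frac{e^{it_{jl}}+1}{e^{it_{jl}}-1}(\Omega_{jl}-2q^2).
\end{equation}
Averaging over simultaneous rotations, we may assume $HG=0$.

For $N=1$ it suffices, by density, to take $G=\prod_j|z_j|^{2q}(z_j/\bar z_j)^{n_j}$ with $\sum_j n_j=0$. Here $H_j$ multiplies by $n_j$, $X_j$ raises $n_j$ with a factor $q-n_j$, and $Y_j$ lowers it with a factor $q+n_j$. Also $\langle G\rangle_1=e^{i\sum n_jt_j}$. Therefore
\[
\frac{\langle K_j(1)G\rangle_1}{\langle G\rangle_1}=(1+\delta Q)n_j+\delta q\sum_{l\ne j}(n_l-n_j)=n_j,
\]
as required.

For the inductive step, let $U_\alpha G(z)=G(z+\alpha\bar z)$, $T=\E\, U_{\alpha_N}$ and $RG(z)=G(e^{it_1/2}z_1,\dots,e^{it_k/2}z_k)$. Then $\langle G\rangle_{N+1}=\langle TRG\rangle_N$ and $-i\partial_{t_j}R=H_jR$. Conjugation by $R$ multiplies $X_jY_l$ by $e^{it_{jl}}$, so
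\[
RK_j(N+1)R^{-1}=K_j(N)+H_j+\delta S_j .
\]
Each $\Omega_{jl}$ commutes with $U_\alpha$, because it is invariant under the diagonal action of $GL_2(\R)$. The step is thus reduced to the identity
\begin{equation}\label{comm}
b\,[H_j,T]=\tfrac12(S_jT+TS_j)\quad\text{on }\ker H,\qquad b=\nu/\delta=N/\delta+Q .
\end{equation}

Write $\alpha=\alpha_N$ and $\sigma=1-|\alpha|^2$. The chain rule gives
\begin{gather*}
H_jU_\alpha=\sigma^{-1}U_\alpha\big((1+|\alpha|^2)H_j-\alpha Y_j+\bar\alpha X_j\big),\\
\partial_\alpha U_\alpha=\sigma^{-1}U_\alpha\big(Y-\bar\alpha(Q+H)\big),\qquad
\partial_{\bar\alpha}U_\alpha=\sigma^{-1}U_\alpha\big(X-\alpha(Q-H)\big).
\end{gather*}
On $\ker H$ we have $S_j=YX_j-XY_j+2H_j$, $[X_j,\mathcal C]=2XH_j$ and $[Y_j,\mathcal C]=-2YH_j$. The right side of \eqref{comm} equals $\frac12[H_jT+TH_j,\mathcal C]$, which is therefore
\begin{equation}\label{rhs}
\E\big[\sigma^{-1}U_\alpha\big(YX_j-XY_j+2H_j+\alpha YH_j+\bar\alpha XH_j\big)\big].
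\end{equation}
Now integrate by parts in $\alpha$. There is no boundary term, since $N/\delta>1$. If $HG'=nG'$ and $\chi$ is a polynomial in $\alpha,\bar\alpha$, then
\begin{align*}
\E[\sigma^{-1}\chi U_\alpha YG']&=\E\big[\big(-\partial_\alpha\chi+(b+n-1)\bar\alpha\chi/\sigma\big)U_\alpha G'\big],\\
\E[\sigma^{-1}\chi U_\alpha XG']&=\E\big[\big(-\partial_{\bar\alpha}\chi+(b-n-1)\alpha\chi/\sigma\big)U_\alpha G'\big].
\end{align*}
These turn \eqref{rhs} into $b\,\E[\sigma^{-1}U_\alpha(\bar\alpha X_j-\alpha Y_j+2|\alpha|^2H_j)]$, which is $b[H_j,T]$. This proves \eqref{comm}, and hence \eqref{KZ2}.

Finally take $G=\prod_j|2\Re(e^{i\xi_j/2}z_j)|^{2q}$ and put $D_j=-i\partial_{\xi_j}$. On this function $H_j,X_j,Y_j$ act as $D_j$, $e^{-i\xi_j}(q+D_j)$ and $e^{i\xi_j}(q-D_j)$. With $x=e^{it_{jl}}$ and $y=e^{i\xi_{jl}}$, the pair $(j,l)$ contributes to $K_j(N)$ the quantity $\delta$ times
\[
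\frac{(x+1)(D_jD_l-q^2)+y^{-1}(q+D_j)(q-D_l)+xy(q-D_j)(q+D_l)}{x-1}=\frac{-i\Lambda_{jl}}{\sin(t_{jl}/2)},
\]
where $\omega=\xi+t/2$. Passing from $\xi$ to $\omega$ also replaces $\nu$ by $\mu$.
\end{proof}

We now remove the singularities on the diagonals by a change of variables. Let
\[
\mathcal U=\{t\in\R^k:\ t_{jl}\notin2\pi\Z\setminus\{0\}\text{ for all }j,l\}.
\]
Every point of $\T^k$ has lifts in $\mathcal U$. For $\zeta=(\zeta_0,\dots,\zeta_{k-1})\in\R^k$ put
\[
w(x)=\sum_{a=0}^{k-1}\zeta_ax^a,\qquad
\mathcal H_N(t,\zeta)=\mathcal G_N\big(t,w(t_1),\dots,w(t_k)\big),\qquad
V_a=\sum_jt_j^a\partial_{t_j}.
\]

\begin{lem}\label{KZ3}
For $\beta>0$, $\Re q>-\frac1{2k}$ and $0\le a<k$ we have, in $\mathcal D'(\mathcal U\times\R^k)$,
\begin{equation}\label{pde}
\mu\,\partial_{\zeta_a}\mathcal H_N=(V_a+\mathcal M_a)\mathcal H_N .
\end{equation}
Here $\mathcal M_a$ is a differential operator in $\zeta$ of order at most two. It does not depend on $N$, and it commutes with $\zeta\mapsto-\zeta$. Its coefficients are smooth in $(t,\zeta)$ and polynomial in $(q,\delta)$. Its term of order zero is
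\begin{equation}\label{M1}
\mathcal M_a1=-\frac g2\sum_{j\ne l}\frac{t_j^a-t_l^a}{\sin(t_{jl}/2)}\Big(\cos\big(w(t_j)-w(t_l)\big)-\cos\frac{t_{jl}}2\Big).
\end{equation}
\end{lem}

\begin{proof}
First let $q,\beta>2$ and let the $t_j$ be distinct. Multiply the equation of Lemma \ref{KZ} by $t_j^a$ and sum over $j$. Since $\Lambda_{jl}=\Lambda_{lj}$ and $\Lambda_{jj}=0$, we obtain \eqref{pde} with
\[
\mathcal M_a=-\sum_jt_j^aw'(t_j)\partial_j-\frac\delta2\sum_{j,l}\rho_a(t_j,t_l)\Lambda_{jl},\qquad
\rho_a(x,x')=\frac{x^a-x'^a}{\sin((x-x')/2)} .
\]
The function $\rho_a$ is smooth near each point $(t_j,t_l)$ when $t\in\mathcal U$.

For smooth $v$ we have $\sum_jv(t_j)\partial_j=\sum_bc_b\partial_{\zeta_b}$, where $\sum_b c_bx^b$ interpolates $v$ at $t_1,\dots,t_k$. The $c_b$ are built from divided differences, so they remain smooth when nodes merge. Interpolation in two variables deals in the same way with $\sum_{j,l}v(t_j,t_l)\partial_j\partial_l$. Thus $\mathcal M_a$ has the stated properties. As $\mathcal H_N$ is $C^2$, equation \eqref{pde} holds on all of $\mathcal U\times\R^k$ by continuity.

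Finally, $\mathcal F_N$ is holomorphic in $(q,\beta)$ for $\Re q>-\frac1{2k}$ and $\Re\beta>0$, with bounds uniform in $(t,\xi)$. So \eqref{pde}, multiplied by $m_N$ and paired with a test function, extends by analytic continuation.
\end{proof}

For general $q$ the function $\mathcal H_N$ has only limited smoothness. The next lemma shows that this affects only an exponentially small part.

\begin{lem}\label{smooth}
Let $K\subset\mathcal U\times\R^k$ be compact. For large $N$ there is a continuous function $\mathcal H_N'$, smooth in $\zeta$, such that near $K$ and for every multi-index $\kappa$,
\[
|\mathcal H_N-\mathcal H'_N|\le Ce^{-cN},\qquad|\partial_\zeta^\kappa\mathcal H'_N|\le C_\kappa N^{A_0+|\kappa|/2}.
\]
\end{lem}

\begin{proof}
Put $\mathbf a_r=\alpha_{N-r}$ for $1\le r\le k$, and $\xi(x)=w(x)-x/2$. Define
\[
b_0(x)=e^{i\xi(x)/2},\qquad b_r=e^{ix/2}b_{r-1}+\overline{\mathbf a_re^{ix/2}b_{r-1}} .
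\]
By \eqref{sz}, $\Re(b_0P_N)=\Re(b_kP_{N-k})$. We can write $b_k=|b_k|e^{i\vartheta/2}$, where $\vartheta$ is smooth in $(x,\zeta,\mathbf a)$ and
\[
\vartheta(x)=\xi(x)+kx-2\Im\sum_{r=1}^k\mathbf a_re^{i(\xi(x)+rx)}+O(|\mathbf a|^2).
\]
Conditioning on $\mathbf a$ gives
\begin{equation}\label{cond}
\mathcal H_N=m_N^{-1}\,\E\Big[\prod_j|b_k(t_j)|^{2q}\ \mathcal F_{N-k}\big(t,\vartheta(t_1),\dots,\vartheta(t_k)\big)\Big].
\end{equation}

Let $\Theta(t,\zeta,\mathbf a)\in\R^k$ be the coefficient vector of the Hermite interpolation polynomial of $\vartheta$ at $t_1,\dots,t_k$. It is smooth. For $t\in\mathcal U$, distinct nodes have distinct images under $x\mapsto e^{ix}$. So polynomials in $e^{ix}$ of degree less than $k$ can match arbitrary complex Hermite data at these nodes. It follows that $\partial_{\mathbf a}\Theta$ is surjective at $\mathbf a=0$. By compactness it is surjective for $|\mathbf a|\le2\epsilon$ and $(t,\zeta)$ near $K$, for some small $\epsilon$. Hence there are vector fields $W_b$ in the variable $\mathbf a$, smooth in all variables, with $(\partial_{\zeta_b}+W_b)\Theta=0$.

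Define $\mathcal H'_N$ by inserting into \eqref{cond} a smooth cutoff that equals $1$ for $|\mathbf a|\le\epsilon$ and is supported in $|\mathbf a|<2\epsilon$. The part removed is exponentially small, since $\mathbb P(|\mathbf a|>\epsilon)\le Ce^{-cN}$ and $\prod_r(1-|\mathbf a_r|)\le|b_k|\le2^k$.

For fixed $t$, the last factor in \eqref{cond} is a continuous function $\Phi(\Theta)$ with $|\Phi/m_N|\le CN^{A_0}$. For any smooth $\chi$ supported in $|\mathbf a|<2\epsilon$,
\[
\partial_{\zeta_b}\int\chi\,\Phi(\Theta)\,d\mathbf a=\int\big(\partial_{\zeta_b}\chi+\operatorname{div}(\chi W_b)\big)\Phi(\Theta)\,d\mathbf a .
\]
This is an integration by parts when $\Phi$ is smooth, and follows by approximation in general. Applying it repeatedly moves all derivatives off $\Phi$. On the support of the cutoff, a derivative of order $p$ of the density of $\mathbf a$ is at most $C(\sqrt N+N|\mathbf a|)^p$ times that density. Its integral is therefore $O(N^{p/2})$, which gives the second bound.
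\end{proof}

Call a differential operator \emph{tangent} if it lies in the algebra generated by smooth functions and by smooth vector fields tangent to all the hypersurfaces $t_{jl}\in2\pi\Z$. The $V_a$ are tangent on $\mathcal U$. The following recursion is the basis of everything that follows.

\begin{prop}\label{rec}
There are tangent operators $\mathcal T_p$ on $\mathcal U$, polynomial in $q$, such that
\[
f_{N-1}\sim\sum_{p\ge0}\mu^{-p}\mathcal T_pf_N\quad\text{in }\mathcal D'(\mathcal U).
\]
That is, sufficiently long partial sums leave an error smaller than any given power of $N$. Moreover $\mathcal T_0=1$, $\mathcal T_1=-\mathcal L$ and $\mathcal T_2=\frac12\mathcal L^2$, where
\[
\mathcal L=\sum_jt_j\partial_{t_j}-g\sum_{j\ne l}\Big(1-\frac{t_{jl}}2\cot\frac{t_{jl}}2\Big).
\]
\end{prop}

\begin{proof}
We first check that $\mathcal H_N'$ satisfies \eqref{pde} up to a negligible error. Let $\phi(t,\zeta)$ be a test function supported in $K$, and put
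\[
h(\zeta)=\big\langle(\mu\partial_{\zeta_a}-V_a-\mathcal M_a)\mathcal H'_N,\phi(\cdot,\zeta)\big\rangle .
\]
Each derivative of $h$ is bounded by a power of $N$. Lemmas \ref{KZ3} and \ref{smooth} also give $|\int h\psi|\le CNe^{-cN}\|\psi\|_{C^2}$ for all test functions $\psi$. Compare a derivative of $h$ with its mollification at scale $e^{-c'N}$, for small $c'$. This shows that it is exponentially small.

So, up to negligible errors, for $\kappa\neq0$ we may make the substitution
\[
\partial_\zeta^\kappa\mathcal H_N'\ \longrightarrow\ \mu^{-1}\partial_\zeta^{\kappa'}(V_a+\mathcal M_a)\mathcal H_N',
\]
where $a$ is the least index with $\kappa_a>0$ and $\partial_\zeta^\kappa=\partial_\zeta^{\kappa'}\partial_{\zeta_a}$. Start from $\partial_{\zeta_1}\mathcal H'_N$ and perform $n$ rounds of substitutions, setting aside each term that contains no $\zeta$-derivative of $\mathcal H_N'$. Each round gains a factor $\mu^{-1}$ and raises the order in $\zeta$ by at most one. By Lemma \ref{smooth}, one more derivative costs only $N^{1/2}$. Hence
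\begin{equation}\label{ode}
\partial_{\zeta_1}\mathcal H'_N=\sum_{p=1}^n\mu^{-p}\mathcal B_p(\zeta)\mathcal H_N'+O\big(N^{A_0+(1-n)/2}\big)
\end{equation}
in $\mathcal D'(\mathcal U)$, locally uniformly in $\zeta$. The $\mathcal B_p(\zeta)$ are tangent operators, and $\mathcal B_1=V_1+\mathcal M_11$. Each substitution reverses the parity under $\zeta\mapsto-\zeta$, so $\mathcal B_p(-\zeta)=(-1)^{p-1}\mathcal B_p(\zeta)$.

Restrict to the segment $w(x)=sx$, $|s|\le\frac12$. By \eqref{ends}, the values of $\mathcal H_N$ at $s=\frac12$ and $s=-\frac12$ are $f_N$ and $f_{N-1}$. Integrate \eqref{ode} from $s=\frac12$ and iterate finitely many times. This gives the expansion, with
\[
\mathcal T_1=-\int\mathcal B_1(s)\,ds,\qquad
\mathcal T_2=-\int\mathcal B_2(s)\,ds+\iint_{s<s'}\mathcal B_1(s)\mathcal B_1(s')\,ds\,ds' .
\]
Formula \eqref{M1} yields $\mathcal T_1=-\mathcal L$. Since $\mathcal B_2$ is odd and $\mathcal B_1$ is even, $\mathcal T_2=\frac12\mathcal T_1^2$.
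\end{proof}

\section{The large $N$ expansion}

\subsection{Proof of Proposition \ref{P1}}

\paragraph{Local form of the recursion.}
Fix a point of type $\p$ with $\ell$ blocks, and a lift of it in $\mathcal U$. Near the lift, let $s_B$ be the mean of the $t_j$ with $j\in B$, and put $y_j=t_j-s_B$. Then $(s,y)$ are coordinates, and $y$ ranges over a space of dimension $d=k-\ell$. Nearby points have type $\p$ if $y=0$, and strictly finer type otherwise.

Adding $2\pi$ to the coordinates in one block $B$ gives another lift in $\mathcal U$. Since $f_N$ is periodic, Proposition \ref{rec} at that lift is a second recursion for the same function. Let $\mathcal T$ and $\mathcal T^B$ denote the two operator series. Then the recursion also holds with
\[
\mathcal T-\sum_B\frac{s_B}{2\pi}(\mathcal T^B-\mathcal T).
\]
This combination replaces the non-periodic occurrences of $t_j$ in $\mathcal L$ by $y_j$. So $\mathcal L$ becomes
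\begin{equation}\label{Lp}
\sum_jy_j\partial_{t_j}-g\sum_{j\ne l}\Big(1-\frac{y_{jl}}2\cot\frac{t_{jl}}2\Big)=J\,(y\cdot\partial_y+c)\,J^{-1},
\end{equation}
where
\[
c=e(\p)+d=g\Big(\sum_B|B|^2-k^2\Big),\qquad
J=\prod_{j<l}\Big|\sin\frac{t_{jl}}2\Big|^{-2g}\prod_B\prod_{j<l\in B}|t_{jl}|^{2g}.
\]
The function $J$ is smooth and non-vanishing near our point. With $h_N=f_N/J$ we obtain
\begin{equation}\label{loc}
h_{N-1}\sim h_N-\frac1N(y\cdot\partial_y+c)h_N+\sum_{p\ge2}N^{-p}\mathcal R_ph_N,
\end{equation}
where the $\mathcal R_p$ are tangent.

\paragraph{Existence of the expansion.}
Let $\mathcal P_A$ be the class of sequences of distributions which, locally, are $O(N^A)$ plus a finite sum of terms $N^e(\log N)^mu$ with $e\in\mathcal E$ and $m\in\Z_+$. Membership is a local property and is preserved by differential operators. Also $N^{-1}\mathcal P_A\subset\mathcal P_{A-1}$.

Choose $A\ge A_0$ with $A-\Re e(\p)\notin\Z$ for every $\p$. Then $f_N\in\mathcal P_A$. It suffices to show, for any $A$ satisfying this last condition, that $f_N\in\mathcal P_A$ implies $f_N\in\mathcal P_{A-1}$. We prove this near points of type $\p$, assuming inductively that it holds near all points of strictly finer type.

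Take a cutoff $\chi=\chi_1(s)\chi_2(y)$ equal to $1$ near the point, and let $v_N=\chi h_N$, extended by zero. Define $D_rv(s,y)=r^cv(s,ry)$ and
\[
R_N=v_N-D_{N/(N-1)}v_{N-1}.
\]
Taylor expansion of $D_r$ at $r=1$, combined with \eqref{loc}, gives
\[
R_N\sim-\frac1N(y\cdot\partial_y\chi)h_N+\sum_{p\ge2}N^{-p}\mathcal R'_ph_N
\]
for differential operators $\mathcal R'_p$ supported in the support of $\chi$. The first term is supported away from $y=0$, where the inductive assumption applies. The remaining terms lie in $N^{-2}\mathcal P_A$. So $R_N\in N^{-1}\mathcal P_{A-1}$, with supports in a fixed compact set.

Set $R_1=v_1$. Telescoping gives $v_N=\sum_{n\le N}D_{N/n}R_n$. With $e_0=e(\p)$, this reads
\begin{equation}\label{sum}
\langle v_N,\phi\rangle=N^{e_0}\sum_{n\le N}n^{-e_0}\Phi_n(n/N),\qquad\Phi_n(r)=\langle R_n,\phi(s,ry)\rangle .
\end{equation}
The function $\Phi_n$ is a finite sum of terms $n^{e-1}(\log n)^m\Phi(r)$, with $e\in\mathcal E$ and $\Phi\in C^\infty[0,1]$, plus an error which is $O(n^{A-2})$ in every $C^M[0,1]$ norm. We treat each piece by Taylor expansion at $r=0$ to a large order $M$.

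For a main term, the monomial $r^j$ contributes a multiple of
\[
N^{e_0-j}\sum_{n\le N}n^{e-e_0+j-1}(\log n)^m .
\]
By the Euler--Maclaurin formula, this is a multiple of $N^{e_0-j}$ plus a series in the powers $N^{e-i}$, $i\in\Z_+$, with coefficients polynomial in $\log N$. The Taylor remainder $\Phi^{[M]}$ contributes $N^e$ times powers of $\log N$ times Riemann sums of the functions $r^{e-e_0-1}(\log r)^{m'}\Phi^{[M]}(r)$. These functions have as many continuous derivatives on $[0,1]$ as we wish. So Euler--Maclaurin again gives a series in the $N^{e-i}$, to any desired order.

For the error term, the monomial $r^j$ contributes $N^{e_0-j}\sum_{n\le N}c_n$, where $c_n=O(n^{A-2-\Re e_0+j})$ does not depend on $N$. This exponent differs from $-1$. If it exceeds $-1$, the contribution is $O(N^{A-1})$. Otherwise the series converges, and the contribution is a multiple of $N^{e_0-j}$ plus $O(N^{A-1})$. For large $M$ the Taylor remainder contributes $O(N^{A-1})$.

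All coefficients obtained are continuous linear functionals of $\phi$. Hence $v_N\in\mathcal P_{A-1}$, which completes the induction. The coefficients of such an expansion are unique, so they define the $u_e$ globally.

\paragraph{Dependence on $q$.}
Two numbers $e(\p)$, $e(\p')$ differ by an integer plus $2ng$, with $n\in\Z$ and $|n|\le\binom k2$. So on a small disc around a non-resonant $q$, the difference of two exponents is either a constant integer or never an integer. We can choose $A$ so that each $A-\Re e(\p)$ stays away from $\Z$ on the disc. All the estimates above are then uniform on the disc. The only singularity of the Euler--Maclaurin coefficients is at $e-e_0+j=0$, and this equation holds either identically or nowhere. Thus the $u_e$ depend holomorphically on non-resonant $q$.

\paragraph{Logarithms.}
Let $\hat u_e=u_e/J$, with $u_e=0$ for $e\notin\mathcal E$. Comparing coefficients of $N^{e-1}$ in \eqref{loc} gives
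\begin{equation}\label{tri}
(e+\partial_L-y\cdot\partial_y-c)\hat u_e=\sum_{p\ge1}\mathcal R_{e,p}\hat u_{e+p}.
\end{equation}
The sum is finite, and each $\mathcal R_{e,p}$ is a polynomial in $\partial_L$ with tangent coefficients.

\begin{lem}\label{supp}
Let $(v_{e+p})_{p\ge0}$ be polynomials in $L$, zero for large $p$, which solve the equations \eqref{tri} with indices $e,e+1,\dots$ and are supported on $\{y=0\}$. Then $\partial_Lv_e=0$. Moreover $v_e=0$ unless $e(\p)-e\in\Z_+$.
\end{lem}

\begin{proof}
Write $v_e=\sum_\kappa v_{e,\kappa}(s,L)\,\partial_y^\kappa\boldsymbol\delta(y)$, where $\boldsymbol\delta$ is the Dirac mass. The operator on the left of \eqref{tri} acts on $v_{e,\kappa}$ as $e-e(\p)+|\kappa|+\partial_L$. If the constant here is non-zero, this operator is injective on polynomials and preserves their degree. When $e(\p)-e\notin\Z$, descending induction on the index therefore gives $v_e=0$.

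Now let $e(\p)-e\in\Z$. We show by descending induction that $v_e$ is free of $L$ and involves only $|\kappa|\le e(\p)-e$. Tangent operators do not increase the largest $|\kappa|$ present. So the right side of \eqref{tri} is free of $L$ and involves only $|\kappa|\le e(\p)-e-1$. It follows that the components with $|\kappa|>e(\p)-e$ vanish, and those with $|\kappa|<e(\p)-e$ are constant in $L$. The components with $|\kappa|=e(\p)-e$ satisfy $\partial_Lv_{e,\kappa}=0$.
\end{proof}

We finish by induction on $\p$. Let $r'=\max_{\p'<\p}r(e,\p')$, with $r'=0$ if $\p$ consists of singletons. Since $r(e+p,\p')\le r'$ for $\p'<\p$, the family $(\partial_L^{r'}\hat u_{e+p})_{p\ge0}$ is supported on $\{y=0\}$. It also solves \eqref{tri}. By Lemma \ref{supp}, $\partial_L^{r'+1}u_e=0$, and $\partial_L^{r'}u_e=0$ unless $e(\p)-e\in\Z_+$. This is the assertion $\partial_L^{r(e,\p)}u_e=0$. \qed

\subsection{Proof of Proposition \ref{P2}}

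We first reduce the problem to a computation near the least degenerate points.

\begin{lem}\label{uniq}
Suppose that no $e(\p)$ lies in $e+\mathbb N$, and that the elements of $\Pi=\{\p:e(\p)=e\}$ are pairwise incomparable. Then $\Delta_{\p,z}$ is regular at $z=g$ for $\p\in\Pi$. If moreover $u_e=a_\p\Delta_{\p,g}$ near all points of type $\p$, for each $\p\in\Pi$ and some constants $a_\p$, then $u_e=\sum_{\p\in\Pi}a_\p\Delta_{\p,g}$.
\end{lem}

\begin{proof}
By Proposition \ref{P1}, $u_e$ is free of $L$. By Proposition \ref{rec}, $\mathcal Lu_e=eu_e$ on $\mathcal U$.

Let $u\in\mathcal D'(\T^k)$ be any solution of this equation that vanishes near all points with type in $\Pi$. We claim that $u=0$. Combining lifts as in \eqref{Lp} gives $(y\cdot\partial_y+c)(u/J)=e\,u/J$ near a point of any type $\p$. By induction on $\p$ we may assume that $u$ is supported on $\{y=0\}$ there. If $\p\notin\Pi$ then $e(\p)-e\notin\Z_+$, so $u$ vanishes locally by Lemma \ref{supp}. This proves the claim.

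Write $\mathcal L_z$ and $e_z(\p)$ for $\mathcal L$ and $e(\p)$ with $g$ replaced by $z$. For large negative $\Re z$, differentiation gives $\mathcal L_z\Delta_{\p,z}=e_z(\p)\Delta_{\p,z}$ on $\mathcal U$. By continuation this holds for all $z$. Suppose $\p\in\Pi$ and $\Delta_{\p,z}$ has a pole at $z=g$. Its leading Laurent coefficient solves $\mathcal Lu=eu$. It is supported on the closed set of points with type strictly coarser than $\p$, and none of these types is in $\Pi$. By the claim it is zero, a contradiction. Now apply the claim to $u_e-\sum_{\p\in\Pi} a_\p\Delta_{\p,g}$.
\end{proof}

Case (b) follows at once. Near distinct points the largest exponent present is $e$, so $u_e=\lim N^{-e}f_N$ there, and \eqref{FH} and \eqref{mN} evaluate this limit. For case (a) we need to know that separated clusters decouple. Write $F_N(t^B)$ for the joint moment at the points $(t_j)_{j\in B}$.

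\begin{lem}\label{dec}
Let $q>0$. Fix $\p$, distinct points $s_B\in\T$ and $\tau\in\R^k$. Put $t_j=s_B+\tau_j/N$ for $j\in B$, and
\[
W_N=N^{g\sum_B|B|^2},\qquad\Delta(s)=\prod_{\{B,B'\}}|e^{is_B}-e^{is_{B'}}|^{-2g|B||B'|}.
\]
Then $F_N(t)=\Delta(s)\prod_BF_N(t^B)+o(W_N)$.
\end{lem}

\begin{proof}
Let $p_B=2q|B|$ and $M=\lfloor\epsilon N\rfloor$. We let $N\to\infty$ first and then $\epsilon\to0$. Implied constants do not depend on $\epsilon$, but terms $o(\cdot)$ may.

\emph{Moment bounds.} By \eqref{sz}, $P_N(x)=\mathsf T(x)P_M(x)$, where $\mathsf T(x)$ is a real linear map of $\mathbb C$ independent of $P_M$. For $|v|=1$, the variable $|\mathsf T(x)v|$ has the law of $\prod_{M\le n<N}|1+\alpha_n|$. So $\E\|\mathsf T(x)\|^p\le C_p\epsilon^{-\delta p^2/4}$ for $p>0$. Next put
\[
P_B^*=\sup_{|x-s_B|\le1/M}\big(|P_M(x)|+M^{-1}|P_M'(x)|\big).
\]
The function $P_M$ is entire of exponential type at most $M/2$. Apply the Nikolskii and Bernstein inequalities to its product with a high power of $\sin(M(x-s_B))/(M(x-s_B))$. For every $A$ this gives
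\[
(P_B^*)^{p_B}\le C_A\int_\R\frac{|P_M(x)|^{p_B}}{(1+M|x-s_B|)^{A}}\,M\,dx .
\]
By rotation invariance, $\E\prod_B|P_M(x_B)|^{p_B}\le C\,\E\prod_B|\mathsf\Psi_M(x_B)|^{p_B}$. Taking $A$ large and using \eqref{ANb}, we get
\begin{equation}\label{star}
\E\prod_B(P_B^*)^{p_B}\le CW_M .
\end{equation}

\emph{The last steps are asymptotically independent.} For $j\in B$, the recursion for $e^{-ins_B/2}P_n(t_j)$ is linear and driven by $\alpha_ne^{-ins_B}$. For $B\ne B'$, the sums $\sum_{M\le n\le rN}n^{-1}e^{in(s_B-s_{B'})}$ tend to zero, uniformly in $r\le1$. By the martingale central limit theorem, the partial sums of the driving sequences therefore converge to independent, time-changed complex Brownian motions. By \cite[Theorem 5.4]{KP}, the rotated maps $\mathsf T(t_j)$ converge jointly to solutions of linear stochastic differential equations, which are independent for different blocks. Put
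\[
\varphi_B(v)=\E\prod_{j\in B}\big|2\Re(\mathsf T(t_j)v_j)\big|^{2q}.
\]
The moment bounds give uniform integrability, and unit vectors and rotations range over compact sets. Using homogeneity and \eqref{star}, we conclude that
\[
F_N(t)=\E\prod_B\varphi_B\big((P_M(t_j))_{j\in B}\big)+o(W_N).
\]

\emph{Each cluster is a single point at time $M$.} Let $\gamma=\min(1,2q)$. If $|v_j|,|v_j'|\le R$ and $|v_j-v'_j|\le\varepsilon R$ for all $j\in B$, H\"older's inequality gives
\[
|\varphi_B(v)|\le C\epsilon^{-g|B|^2}R^{p_B},\qquad|\varphi_B(v)-\varphi_B(v')|\le C\varepsilon^\gamma\epsilon^{-g|B|^2}R^{p_B}.
\]
Moreover $|P_M(t_j)-P_M(s_B)|\le C\epsilon P_B^*$. Write $\varphi_B(z)$ for $\varphi_B(z,\dots,z)$. Then \eqref{star} yields
\begin{equation}\label{frozen}
F_N(t)=\E\prod_B\varphi_B(P_M(s_B))+\big(O(\epsilon^\gamma)+o(1)\big)W_N .
\end{equation}

\emph{The phases equidistribute.} Apply the same convergence between the times $M'=\lfloor\epsilon'M\rfloor$ and $M$, at the points $s_B$. Given $P_{M'}$, and up to deterministic rotations, the ratios $P_M(s_B)/P_{M'}(s_B)$ converge to $e^{Z_B}$, uniformly in the initial phases. The $Z_B$ are independent isotropic complex Gaussians of variance $\delta\log(1/\epsilon')$. In particular their real and imaginary parts are independent. Letting $\epsilon'\to0$, we see that the arguments of the $P_M(s_B)$ are asymptotically independent and uniform under the law biased by $\prod_B|P_M(s_B)|^{p_B}$.

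Test this against $\prod_B|2\cos(\arg P_M(s_B))|^{p_B}$ and use \eqref{FH}. We obtain
\[
\E\prod_B|P_M(s_B)|^{p_B}=(1+o(1))\,\Delta(s)\prod_B\E|P_M(s_B)|^{p_B}.
\]
For fixed $\epsilon$, the functions $\varphi_B(z)$ are homogeneous of degree $p_B$, and bounded and equicontinuous on $|z|=1$. So the expectation in \eqref{frozen} equals $\Delta(s)\prod_B\E\varphi_B(P_M(s_B))+o(W_N)$. Finally, \eqref{frozen} for the single block $B$ shows that
\[
\E\varphi_B(P_M(s_B))=F_N(t^B)+(O(\epsilon^\gamma)+o(1))N^{g|B|^2}.
\]
Letting $\epsilon\to0$ completes the proof.
\end{proof}

We can now prove case (a). If $\p'<\p$, then $e(\p)-e(\p')$ is an integer plus $2ng$ with $1\le n\le\binom k2$. So for non-resonant $q$ the hypotheses of Lemma \ref{uniq} hold.

Suppose first that $q>0$ and $g>\frac12$. Merging two blocks of sizes $a$ and $b$ raises $e(\cdot)$ by $2gab-1>0$. By Proposition \ref{P1}, $u_{e(\p)}=\lim N^{-e(\p)}f_N$ near points of type $\p$. For the same reason, the $n$-point function divided by $N^{gn^2-n+1}$ converges to $\cc(n;q)$ times Haar measure on the diagonal of $\T^n$.

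Now pair $F_N$ with a test function supported near a point of type $\p$, and substitute $y=\tau/N$. By \eqref{ANb}, both $F_N(t)/W_N$ and $\prod_BF_N(t^B)/W_N$ are at most
\[
C\prod_B\prod_{j<l\in B}(1+|\tau_{jl}|)^{-2g},
\]
which is integrable because $2g>1$. By Lemma \ref{dec} and dominated convergence, we may replace $F_N(t)$ by $\Delta(s)\prod_BF_N(t^B)$ in the limit. Together with \eqref{mN}, this shows that near such a point
\[
u_{e(\p)}=\cc(1;kq)^{-1}\prod_B\cc(|B|;q)\ \Delta_{\p,g}.
\]
Lemma \ref{uniq} gives the result for these $q$.

The non-resonant points form the complement of a discrete set in the half-plane $\Re q>-\frac1{2k}$, so they form a connected set. On it, the relations $e(\p)-e(\p')\in\mathbb N$ and $e(\p)=e(\p')$ do not depend on $q$. Both sides of the identity are holomorphic there, by the preceding subsection and Lemma \ref{uniq}. So the identity holds for all non-resonant $q$. \qed

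\subsection{Proofs of the theorems, and non-integer moments}

\begin{proof}[Proof of Theorem \ref{main}]
The case $k=1$ is \eqref{mN}. For $k\ge2$ we have $\MoM_N(k;q)=m_N\langle f_N,1\rangle$. A chain of set partitions has at most $k$ elements, so (i) follows from Proposition \ref{P1} and \eqref{mN}. For non-resonant $q$ we have $r(e,\p)\le1$, so there are no logarithms. Formula \eqref{coef} is Proposition \ref{P2}(a), since $\langle\Delta_{\p,z},1\rangle=I_\lambda(z)$ when $\p$ has block sizes $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Suppose $g<1/(k-1)$. The difference
\[
\sE(\lambda)-gk=\sum_i(\lambda_i-1)(g\lambda_i-1)
\]
lies in $(0,1)$ for $\lambda=(k)$, vanishes for $\lambda=(1^k)$, and is negative otherwise. Proposition \ref{P1} shows that the top exponent carries no logarithm, and Proposition \ref{P2}(b) gives the second term.

Suppose $g>1/(k-1)$. If $\lambda$ has $\ell\ge2$ parts, then
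\[
\sE((k))-\sE(\lambda)\ge(\ell-1)\big(g(2k-\ell)-1\big)>1,
\]
because the middle expression is concave in $\ell$ and exceeds $1$ at $\ell=2$ and at $\ell=k$. So with $e=1-k$, Proposition \ref{P1} gives
\[
f_N=\nu^eu+\nu^{e-1}u'+O(N^{e-1-\eta}),
\]
where $u$ and $u'$ are supported on the full diagonal.

Insert the expansion into Proposition \ref{rec}. The values of $\nu$ at $N$ and $N-1$ are $\mu+\frac12$ and $\mu-\frac12$, and
\[
\Big(\frac{\mu-1/2}{\mu+1/2}\Big)^e=1-\frac e\mu+\frac{e^2}{2\mu^2}+O(\mu^{-3}).
\]
At order $\mu^{e-1}$ we get $\mathcal Lu=eu$. At order $\mu^{e-2}$ the terms in $u$ cancel, because $\mathcal T_2=\frac12\mathcal L^2$. This leaves $\mathcal Lu'=(e-1)u'$. By \eqref{Lp}, $u'/J$ is then a combination of first derivatives of $\boldsymbol\delta(y)$. Since $J$ is even in $y$, we have $\langle u',1\rangle=0$. Therefore
\[
\MoM_N(k;q)=m_N\,\nu^{1-k}\big(\langle u,1\rangle+O(N^{-1-\eta})\big),
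\]
and \eqref{mN} gives the value of $\mathfrak b$.
\end{proof}

At $g=1/(k-1)$ the same inequality gives $\sE(\lambda)\le\sE((k))-1$ for $\lambda\ne(k)$, with equality only for $(k-1,1)$ and $(1^k)$. The relevant chains have length at most three. This yields the relative error $O(N^{-1}\log^2N)$ stated in the introduction.

\begin{rmk}\label{nonint}\rm
The assumption $k\in\mathbb N$ cannot simply be dropped. Take $q>0$ with $g=1$, and $0<k<1$. We claim that
\[
cN^k(\log N)^{-3k/2}\le\MoM_N(k;q)=o(N^k).
\]
This rules out a leading term $N^{\sE}(\log N)^m$ with $m\in\Z_+$.

By \cite{CMN}, the sequence $\max_t\log|\mathsf\Psi_N(t)|-\sqrt\delta\,(\log N-\frac34\log\log N)$ is tight. Nikolskii's inequality gives $\int|\mathsf\Psi_N|^{2q}\ge cN^{-1}\max|\mathsf\Psi_N|^{2q}$, and the lower bound follows.

For the upper bound we use Lyons' size-biasing argument \cite{Ly}. The sequence $\mathsf W_n=\int|P_n|^{2q}/\E|P_n(0)|^{2q}$ is a non-negative martingale, and $\MoM_N(k;q)\le CN^k\,\E\mathsf W_N^k$. Its size-biased law is the mixture, over $t$, of the laws biased by $|P_n(t)|^{2q}$. Under each of these, $\log(|P_n(t)|^{2q}/n^2)$ is a sum of independent variables, with bounded mean and Gaussian fluctuations of order $\sqrt{\log n}$. So its upper limit is almost surely infinite. Since $\mathsf W_n\ge c|P_n(t)|^{2q}/n^2$ by Nikolskii's inequality, the size-biased law is singular. Hence $\mathsf W_n\to0$ almost surely, and $\E\mathsf W_n^k\to0$.

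We do not know the form of the complete expansion for non-integer $k>1$.
\end{rmk}

\end{document}
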